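# Exact location and wave function of flux-tunable corner states in bilayer optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Raman-coupled Chern layers of ultracold fermions form a second-order topological phase (SOTP) whose corner states move with a synthetic flux. Their positions have been obtained numerically and from edge theories of first order in the interlayer coupling. Here we determine them exactly on the lattice, throughout the SOTP. The coupling, flux and two-photon detuning combine into a vector $\mathbf b$. We prove that an axial or diagonal edge with normal $\mathbf n$ is gapped if and only if $\mathbf b\cdot\mathbf n\neq0$. A convex or concave corner between two such gapped edges binds an odd number of zero modes precisely when $\mathbf b\cdot\mathbf n$ changes sign. For equal intralayer hoppings and zero detuning we solve the corner of a rectangle at every interlayer coupling in the phase. The zero mode is unique, and at one value of the Zeeman shift it is a sum of three exponentials. Finally, we show that the edge rule fails on a $(1,2)$ edge, even at arbitrarily weak coupling.

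## I. Introduction

A two-dimensional second-order topological phase has a gapped bulk and gapped edges, but binds states at its corners [1–4]. The usual explanation projects the Hamiltonian onto a pair of edge modes and looks for sign changes of their Dirac mass. Exact lattice wave functions are known mainly when the corner state factorizes into one-dimensional boundary states [1,5].

Optical lattices allow the corner states to be moved. Lei, Li and Deng [6] proposed a bilayer in which a synthetic flux $\phi$ selects the occupied corners. They located the modes at $\phi\in\frac\pi2\mathbb Z$ by symmetry arguments and diagonalization, and scanned other fluxes numerically at one set of couplings. Edge theories for closely related models predict a mass proportional to the normal component of an effective Zeeman field [4,7,8]. Miao *et al.* [9] derived such a rule for Chern bilayers with arbitrary edge orientation, and Zhao and Kou [10] extended it to non-Hermitian couplings. These derivations start from the edge modes of the uncoupled layers, so they are not controlled when the coupling is comparable to the bulk gap. Rigorous index theorems are also available [11–13]. They assume gapped edges, and their bulk invariants do not single out the occupied corners. It is therefore natural to ask whether the mass rule holds in the entire phase, and whether the corner state can be computed.

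In this work we answer both questions for the model of Ref. [6]. We prove the mass rule for all axial and diagonal edges and all corners between them. No weak-coupling expansion, continuum limit or quantization of the flux is used. We then solve the quarter-plane problem in a three-parameter family. We also show that the rule cannot be extended to arbitrary lattice edges.

Section II introduces the model, and Sec. III describes the SOTP. Section IV treats the edges, Sec. V treats the corners, and Sec. VI concludes. The longer proofs are in the appendices.

## II. Model and Hamiltonian

With unit lattice constant, the Hamiltonian of Ref. [6] is

$$
\begin{aligned}
\mathcal H={}&2t_0(\sin k_x\,\sigma_x+\sin k_y\,\sigma_y\tau_z)+\Big(\frac\delta2-2t\cos k_x-2t\cos k_y\Big)\sigma_z\\
&+\frac{\delta_2}{2}\sigma_z\tau_z+t_\perp\Big(\cos\frac\phi2\,\tau_x+\sin\frac\phi2\,\sigma_z\tau_y\Big).
\end{aligned}\tag{1}
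$$

Here $\sigma$ and $\tau$ act on spin and layer. The intralayer hoppings are $t>0$ and $t_0\ne0$, the interlayer coupling is $t_\perp$, the Zeeman shift is $\delta$, and the two-photon detuning is $\delta_2$.

The triples $\boldsymbol\rho=(\sigma_x\tau_x,\sigma_y\tau_x,\sigma_z)$ and $\mathbf s=(\tau_x,\sigma_z\tau_y,\sigma_z\tau_z)$ are mutually commuting sets of Pauli matrices. In units of $2t$,

$$
H=\rho_x\,\mathbf s\cdot\mathbf p+\rho_zM+\mathbf b\cdot\mathbf s ,\tag{2}
$$

where $\mathbf p=v(\sin k_x,\sin k_y,0)$, $M=m-\cos k_x-\cos k_y$, and

$$
v=\frac{t_0}{t},\qquad m=\frac{\delta}{4t},\qquad \mathbf b=\frac1{2t}\Big(t_\perp\cos\frac\phi2,\;t_\perp\sin\frac\phi2,\;\frac{\delta_2}2\Big).\tag{3}
$$

A sample $\Omega\subset\mathbb Z^2$ has hard walls: hoppings that leave $\Omega$ are deleted. The unitaries $(-1)^{x+y}\rho_y$ and $\rho_z$ reverse the signs of $m$ and $v$, respectively, so we take $m,v>0$. Every sample has the particle-hole symmetry $\mathcal C=\sigma_x\tau_z\mathcal K$, where $\mathcal K$ is complex conjugation and $\mathcal C^2=1$.

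For $\delta_2=0$, the operator $\Gamma=\rho_xs_z$ anticommutes with $H$. On each eigenspace of $\Gamma$, the matrices $\boldsymbol\gamma=(\rho_ys_x,\rho_ys_y,s_z)$ are Pauli matrices. On the eigenspace $\Gamma=\pm1$ one finds $\rho_zH=W_{\pm\mathbf a}$, with

$$
W_{\mathbf a}=M+\boldsymbol\gamma\cdot(i\mathbf p+\mathbf a),\qquad \mathbf a=(a_1,a_2)=(-b_y,b_x).\tag{4}
$$

Since $W_{\mathbf a}^\dagger=\gamma_3W_{-\mathbf a}\gamma_3$, the numbers $N_\pm$ of zero modes with $\Gamma=\pm1$ satisfy $N_+-N_-=\operatorname{ind}W_{\mathbf a}$ whenever $W_{\mathbf a}$ is Fredholm.

We also use the auxiliary operator

$$
Q_\theta=\gamma_3W_{\mathbf a}+i\theta=h-i\,\mathbf b\cdot\boldsymbol\gamma+i\theta,\qquad h=\gamma_1p_y-\gamma_2p_x+\gamma_3M,\tag{5}
$$

with real $\theta$. It is a non-Hermitian Chern Hamiltonian of the kind studied in Ref. [14].

## III. Topological phase diagram

Put $D=M^2+\mathbf p^2-\mathbf b^2$. In the bulk,

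$$
-\rho_yH\rho_y\,H=D-2i\rho_x\,\mathbf s\cdot(\mathbf b\times\mathbf p).
$$

Hence the bulk gap closes exactly where $D=0$ and $\mathbf b\times\mathbf p=0$. By the SOTP we mean the set of parameters with a bulk gap and

$$
|\mathbf b|<\min(m,2-m).\tag{6}
$$

Inequality (6) is the SOTP region of Ref. [6]. It makes $D$ positive at the four momenta where $\mathbf p=0$.

Throughout the SOTP,

$$
D(\mathbf k)>0\quad\text{whenever}\quad\mathbf b\times\mathbf p(\mathbf k)=0.\tag{7}
$$

Indeed, shrinking $\sin k_x$ and $\sin k_y$ proportionally joins such a momentum to one with $\mathbf p=0$. Along this path $\mathbf b\times\mathbf p=0$, so $D$ cannot vanish. By (7), scaling $\mathbf b$ toward zero never leaves the SOTP. For given $0<m<2$ and $v>0$, the SOTP also contains all sufficiently small $\mathbf b$.

The bulk gap follows from (6) if $\delta_2\ne0$, because $\mathbf b\times\mathbf p=0$ then forces $\mathbf p=0$. It also follows if $v=1$. In that case

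$$
D=m^2+2-\mathbf b^2+2\cos k_x\cos k_y-2m(\cos k_x+\cos k_y)\tag{8}
$$

is affine in each cosine, so it is positive everywhere.

## IV. Edge states and edge gap

We call a half-plane *principal* if its inward unit normal $\mathbf n$ points along a lattice axis or a diagonal.

**Theorem 1.** *In the SOTP, $H$ on a principal half-plane is gapped at zero energy if and only if $\mathbf b\cdot\mathbf n\ne0$. If $\delta_2=0$, then $Q_\theta$ on this half-plane is invertible whenever $\theta+\mathbf b\cdot\mathbf n\neq0$.*

A $90^\circ$ rotation of the lattice, of $\mathbf s$ and of $\mathbf b$ preserves (2). It is therefore enough to treat $x\ge1$ and $x+y\ge1$. Let $\mathbf l=\hat{\mathbf z}\times\mathbf n$. On the half-line $j\geq1$ define

$$
(Tu)_j=u_{j+1},\qquad C=\frac{T+T^\dagger}2,\qquad S=\frac{T-T^\dagger}{2i}.
$$

Then $TT^\dagger=1$ and $T^\dagger T=1-\Pi$, where $\Pi$ projects onto the first site. At edge momentum $\kappa$,

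$$
\begin{array}{llll}
\text{axis:}&p_n=vS,&p_l=v\sin\kappa,&M=m-\cos\kappa-C,\\
\text{diagonal:}&p_n=\sqrt2v\cos\kappa\,S,&p_l=\sqrt2v\sin\kappa\,C,&M=m-2\cos\kappa\,C,
\end{array}\tag{9}
$$

with $|\kappa|\le\pi$ and $|\kappa|\le\pi/2$, respectively. By compactness, it suffices to prove invertibility at each $\kappa$.

We use two standard facts [15]. A block Toeplitz operator with a continuous invertible symbol is Fredholm, and its index is, up to sign, the winding number of the determinant. A scalar one with winding number zero is invertible.

**Lemma.** *Let $F_+=c_+-r_1T-r_2T^\dagger$ and $F_-=c_--r_2T-r_1T^\dagger$ have constant coefficients with $r_1^2\neq r_2^2$. Let*

$$
Q=\begin{pmatrix}\lambda_1&F_+\\F_-&\lambda_2\end{pmatrix},\qquad\lambda_1,\lambda_2\in\mathbb C .
$$

*Suppose that the symbol $\Delta=F_+F_--\lambda_1\lambda_2$ avoids $(-\infty,0]$. Then $Q$ has index zero, and every null vector $(u,u')$ has $u=0$ or $u'=0$. In particular, $Q$ is invertible if $\lambda_1\lambda_2\ne0$.*

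*Proof.* The symbol $\Delta$ has winding number zero. Thus $Q$ has index zero, and the Toeplitz operator $\mathcal T$ with symbol $\Delta$ is invertible. Eliminating either component of a null vector gives

$$
(\mathcal T-r_2^2\Pi)u=0,\qquad(\mathcal T-r_1^2\Pi)u'=0 .
$$

So $u\neq0$ requires $r_2^2(\mathcal T^{-1})_{11}=1$, while $u'\neq0$ requires $r_1^2(\mathcal T^{-1})_{11}=1$. These cannot both hold. ∎

*Proof of Theorem 1.* **(a) Zero detuning.** On the diagonal with $\cos\kappa=0$, the Hermitian part of $\gamma_3Q_\theta$ is $m+\boldsymbol\gamma\cdot\mathbf a>0$, so $Q_\theta$ is invertible.

In all other cases $p_n=wS$ with $w>0$. In the frame $(\mathbf n,\mathbf l,\hat{\mathbf z})$,

$$
Q_\theta=\mathbf d\cdot\boldsymbol\gamma+i\theta,\qquad\mathbf d=(p_l-ib_n,\,-p_n-ib_l,\,M).
$$

The coefficient of $C$ in $\mathbf d$ is a vector of length $r>0$ in the $(\mathbf n,\hat{\mathbf z})$ plane. Let $\mathbf e$ be the unit vector orthogonal to it in that plane, with $e_n>0$. Then $\lambda=\mathbf e\cdot\mathbf d$ is a number. Its real part is $v\sin\kappa$ on the axis and $\sqrt2vm\sin\kappa/r$ on the diagonal.

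In an eigenbasis of $\mathbf e\cdot\boldsymbol\gamma$, the operator $Q_\theta$ has the form in the Lemma, with

$$
\lambda_{1,2}=\pm\lambda+i\theta,\qquad\{r_1,r_2\}=\Big\{\frac{r\pm w}2\Big\},\qquad\Delta=D+\theta^2-2i(\mathbf b\times\mathbf p)_z .
$$

By (7), $\Delta$ avoids $(-\infty,0]$. Thus $Q_\theta$ is invertible if $\sin\kappa\neq0$.

If $\sin\kappa=0$, then $\mathbf e=\mathbf n$. By the Lemma, a null vector has a definite value $\gamma_n=\chi=\pm1$. Its spatial part $u$ must satisfy

$$
\theta=\chi b_n,\qquad[M+\chi(ip_n-b_l)]u=0.\tag{10}
$$

For any real $c$, the operator $F=M+ip_n+c$ obeys $F^\dagger F=FF^\dagger+rw\Pi$. Hence $Fu=0$ implies $u_1=0$ and $F^\dagger u=0$. The coefficient of $T$ in $F^\dagger$ is $-(r+w)/2\neq0$, so recursion gives $u=0$. This excludes $\chi=+1$, and a null vector requires $\theta+b_n=0$. Taking $\theta=0$ and $\pm\mathbf b$ shows that $H$ is gapped when $b_n\ne0$.

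**(b) Nonzero detuning.** At each $\kappa$, $H$ is self-adjoint and Fredholm, so we only need to exclude a normalized null vector. The identities

$$
\{H,\rho_xs_j\}=2p_j+2b_j\rho_x,\qquad\{H,\rho_z\}=2M+2\rho_z\,\mathbf b\cdot\mathbf s\tag{11}
$$

remain true with a boundary, and their left sides have zero expectation in a null vector. The choice $j=z$ gives $\langle\rho_x\rangle=0$. It follows that $\langle p_l\rangle=0$. The second identity gives $|\langle M\rangle|\le|\mathbf b|$.

On the axis this forces $\sin\kappa=0$. On the diagonal, $\sin\kappa\ne0$ would give $\langle C\rangle=0$ and hence $m\le|\mathbf b|$, contrary to (6).

It remains to consider $\sin\kappa=0$, where $p_l=0$. A rotation of $\mathbf s$ about $\mathbf n$ then brings $\mathbf b$ into the plane. It preserves $b_n$, the other terms of $H$, and condition (7) at this $\kappa$. Part (a) now applies.

**(c) Converse.** Let $b_n=0$, take $\kappa=0$, and rotate $\mathbf b$ into the plane. By (6), the symbol of $M-ip_n+b_l$ is an ellipse enclosing the origin, so this operator has nonzero index. Its adjoint was shown to be injective in (a). It therefore has a null vector, which solves (10) with $\chi=-1$ and $\theta=0$. ∎

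The restriction to principal edges cannot simply be dropped. Appendix C treats the edge $x+2y\ge1$ at $v=1$, $m=\sqrt2$, $\delta_2=0$. There the first-order mass is proportional to

$$
b_x+4(\sqrt2-1)\,b_y,\tag{12}
$$

whereas the continuum rule predicts $b_x+2b_y$.

## V. Second-order topological phase

A *corner* is the intersection or the union of two principal half-planes with nonparallel normals. Walk along its boundary with the sample on the left. Let $\mathbf n_1$ be the inward normal of the incoming edge and $\mathbf n_2$ that of the outgoing edge.

**Theorem 2.** *In the SOTP, suppose that $\mathbf b\cdot\mathbf n_1$ and $\mathbf b\cdot\mathbf n_2$ are nonzero. The corner has finitely many zero modes. They are exponentially localized and separated from the rest of the spectrum. Their number is odd if and only if*

$$
(\mathbf b\cdot\mathbf n_1)(\mathbf b\cdot\mathbf n_2)<0.\tag{13}
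$$

*For $\delta_2=0$, moreover,*

$$
N_+-N_-=\tfrac12\big[\operatorname{sgn}(\mathbf b\cdot\mathbf n_1)-\operatorname{sgn}(\mathbf b\cdot\mathbf n_2)\big].\tag{14}
$$

The proof is in Appendix B. There we also consider a lattice polygon with principal sides, dilated by a large integer $L$, with $\mathbf b\cdot\mathbf n\neq0$ on every side. Each corner zero mode gives one level of energy $O(e^{-cL})$, and a fixed interval around zero contains no other level.

The protected corners thus depend only on the flux:

- On a square they are the upper left and lower right corners for $\sin\phi>0$, and the other two for $\sin\phi<0$.
- On a diamond they are the top and bottom corners for $\cos\phi>0$, and the left and right ones for $\cos\phi<0$.
- On an octagon they are two opposite vertices for every $\phi\notin\frac\pi2\mathbb Z$. Increasing $\phi$ by $\pi/2$ advances the pair by one vertex.

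The first two cases contain the four configurations of Ref. [6] and extend them to the whole phase.

We now turn to the wave function, for $t_0=t$ and $\delta_2=0$. Choose

$$
\gamma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\gamma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad e_1=\begin{pmatrix}0\\1\end{pmatrix},\quad e_2=\begin{pmatrix}-1\\1\end{pmatrix},
$$

and write $a_1=\sinh A$, $a_2=\sinh B$. Let $\Psi=\sum_{x,y\ge1}\psi(x,y)X^xY^y$. In these variables the symbol of $W_{\mathbf a}$ is

$$
W(X,Y)=\begin{pmatrix}m+a_1-X-c_Y&a_2-s_Y\\a_2-s_Y&m-a_1-X^{-1}-c_Y\end{pmatrix},\tag{15}
$$

where $c_Y=(Y+Y^{-1})/2$ and $s_Y=(Y-Y^{-1})/2$.

**Theorem 3.** *Let $v=1$, $\delta_2=0$ and $a_1a_2\ne0$, and assume (6). On the quadrant $x,y\ge1$, the kernel of $W_{\mathbf a}$ is one-dimensional if $a_1,a_2>0$ and is zero otherwise. Hence $H$ has exactly one zero mode for $\sin\phi<0$ and none for $\sin\phi>0$. For $a_1,a_2>0$ the mode is*

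$$
\Psi=W(X,Y)^{-1}\left[\frac{Ye^{\beta(Y)}}{1-e^{-B}Y}\,e_1-\frac{Xe^{\alpha(X)}}{1-e^{-A}X}\,e_2\right].\tag{16}
$$

*The functions $\alpha,\beta$ are holomorphic on the closed unit disk and are obtained from the geometrically convergent iteration (A4). If, in addition,*

$$
m^2=2e^{A+B}+(\cosh A-\cosh B)^2,\tag{17}
$$

*then, up to normalization,*

$$
\psi(x,y)=(1-\zeta)\,z_1^x\big(e^{-By}-w_2^y\big)\,e_1+\zeta\,w_2^y\big(e^{-Ax}-z_1^x\big)\,e_2,\tag{18}
$$

*where $z_1=m-a_1-\cosh B$, $w_2=m-a_2-\cosh A$ and $\zeta=e^{-A}z_1$.*

The proof is in Appendix A. Condition (17) can be met at every flux with $\sin\phi<0$ by adjusting the Zeeman shift. For example, $0<t_\perp\le t/2$ gives $\sqrt2<m<1.69$, which satisfies (6).

The state (18) is not a product state: its spinor tends to $e_1$ along one edge and to $e_2$ along the other. Its inverse localization lengths along the $x$ and $y$ edges are

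$$
A=\operatorname{arsinh}\Big|\frac{t_\perp}{2t}\sin\frac\phi2\Big|,\qquad B=\operatorname{arsinh}\Big|\frac{t_\perp}{2t}\cos\frac\phi2\Big|.\tag{19}
$$

One of them vanishes as $\phi$ approaches a multiple of $\pi$. This gives an exact description of the spreading along an edge seen in Ref. [6].

Theorem 3 also fixes the generic count on a rectangle for arbitrary $t_0$ and $\delta_2$. For given signs of $b_x$ and $b_y$, the SOTP is an open connected set of parameters $(m,v,\mathbf b)$, by the scaling property of Sec. III. On this set the quadrant Hamiltonian is an analytic Fredholm family. The parameters with more zero modes than in Theorem 3 form an analytic subset, defined locally by minors of a finite Schur complement. Theorem 3 shows that this subset is proper. *Outside a set of measure zero, a rectangle therefore has exactly one zero mode at each of two corners and none at the other two.*

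## VI. Conclusion

We have proved that the flux alone fixes the protected corners throughout the SOTP, for all convex and concave corners between axial and diagonal edges. The proof includes nonzero detuning, where chiral symmetry is absent, and couplings arbitrarily close to the bulk transition. At $t_0=t$ and $\delta_2=0$ we constructed the zero mode of a rectangular corner and proved its uniqueness. The $(1,2)$ edge shows that the continuum rule is not exact for every lattice orientation.

These results concern noninteracting atoms with hard walls. For corners other than those of an axis-aligned rectangle, we have determined the protected parity and index, but have not excluded additional unprotected pairs of zero modes.

## Appendix A: Solution on the quadrant

We use the kernel method developed for random walks in a quadrant [16]. Steps 2–4 also hold when $a_1a_2=0$.

**1. Functional equation.** The forward hopping matrices of $W_{\mathbf a}$ are $-(1-\gamma_j)/2$, whose ranges are spanned by $e_j$. Extend $\psi$ by zero outside the quadrant. It is a zero mode exactly when

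$$
W\Psi=Yg(Y)\,e_1-Xf(X)\,e_2\tag{A1}
$$

for power series $f,g$ with square-summable coefficients. Define the polynomials

$$
P=XY\det W,\qquad U=Y\operatorname{adj}(W)e_1,\qquad V=X\operatorname{adj}(W)e_2 .
$$

They satisfy $\det(U,V)=P$, and (A1) becomes

$$
P\,\frac{\Psi}{XY}=gU-fV.\tag{A2}
$$

Explicitly,

$$
U=\begin{pmatrix}\tfrac12(Y-e^B)(Y+e^{-B})\\Y(m+a_1-X-c_Y)\end{pmatrix},\qquad V=\begin{pmatrix}1+X(Y-m+a_1-a_2)\\X(m+a_1+a_2-X-Y)\end{pmatrix}.
$$

**2. The curve.** Let $\mathcal E=\{P=0,\ |X|\le1,\ |Y|\le1\}$. On the unit torus, $\operatorname{Re}\det W=D>0$ by (8). The argument principle then shows that for $|X|=1$, the polynomial $P(X,\cdot)$ has exactly one zero $Y_0(X)$ in the disk, and that this zero is simple. Define $X_0(Y)$ in the same way. Both functions are analytic near the unit circle and bounded on it by some $q<1$. The boundary of $\mathcal E$ consists of the two circles

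$$
\mathcal E_1=\{(X,Y_0(X)):|X|=1\},\qquad\mathcal E_2=\{(X_0(Y),Y):|Y|=1\}.
$$

By the maximum principle, every irreducible piece of $\mathcal E$ reaches one of these circles. So $P$ has no repeated factor in the bidisk.

The set $\mathcal E$ is connected. Otherwise it would have two components, one bounded by each circle. They would cover the $X$ disk and the $Y$ disk, respectively, with degree one. They would thus be graphs $Y=y(X)$ and $X=x(Y)$. By Brouwer's theorem $x\circ y$ has a fixed point, and this gives a point on both graphs, a contradiction.

**3. Reduction to a scalar relation.** We first note that $|z_1|<1$. The upper bound follows from $m+|\mathbf a|<2$. For the lower bound, $|\mathbf a|<\min(m,1)$ gives

$$
m-a_1>|\mathbf a|-|a_1|\ge a_2^2/2\ge\cosh B-1 .
$$

On $\mathcal E$, the vector $U$ can vanish only at $Y=e^B$. Its other zero has $X=m+a_1+\cosh B>1$. Moreover,

$$
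YP=U_2L-XU_1^2,\qquad L=XY(m-a_1-c_Y)-Y .
$$

At $Y=e^B$ we have $L=e^B(z_1X-1)\neq0$ for $|X|\le1$. Near such a point, $U_2=XU_1^2/L$ on the curve. Hence $\tilde U=U/(1-e^{-B}Y)$ is holomorphic and nowhere zero on $\mathcal E$.

Exchanging $x$ and $y$, together with conjugation by $(\gamma_1+\gamma_2)/\sqrt2$, gives the same conclusion for $\tilde V=V/(1-e^{-A}X)$. These vectors are parallel on $\mathcal E$. Therefore $\tilde U=R\tilde V$, where

$$
R=-\frac{(1+e^BY)(1-e^{-A}X)}{2\,[1+X(Y-m+a_1-a_2)]}
$$

extends to a holomorphic function without zeros on $\mathcal E$. Put $F=(1-e^{-A}X)f$ and $G=(1-e^{-B}Y)g$. The right side of (A2) vanishes on the curve exactly when

$$
F(X)=R(X,Y)\,G(Y)\quad\text{on }\mathcal E.\tag{A3}
$$

The local formulas above show that $R$ depends continuously on $(m,\mathbf a)$ in the convex region (6). At $m=\sqrt2$, $\mathbf a=0$, the curve consists of the disks $X=\sqrt2-1$ and $Y=\sqrt2-1$, and $R=-1/\sqrt2$ on both. Thus $R$ has winding number zero on $\mathcal E_1$ and $\mathcal E_2$ for all parameters.

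**4. Factorization of $R$.** Let a hat denote harmonic extension from the circle to the disk. We apply Schwarz's alternating method, starting from $w^{(0)}=0$:

$$
\begin{aligned}
u^{(j+1)}(X)&=\hat w^{(j)}(Y_0(X))+\ln|R(X,Y_0(X))|,\\
w^{(j+1)}(Y)&=\hat u^{(j+1)}(X_0(Y))-\ln|R(X_0(Y),Y)|.
\end{aligned}\tag{A4}
$$

Within radius $q$, the Poisson kernel is at least $(1-q)/(1+q)$. Each half-step therefore multiplies the oscillation (maximum minus minimum) of a difference by at most $2q/(1+q)<1$. The iteration converges geometrically, modulo constants, to functions $u,w$. By (A4) these are real analytic.

Choose $\alpha,\beta$ holomorphic on the closed disk, with real parts $\hat u,\hat w$. Then $R'=Re^{\beta(Y)-\alpha(X)}$ has constant modulus and winding number zero on each boundary circle. The harmonic function $\ln|R'|$ is thus constant on each circle and has zero flux through it. Green's formula on the normalization of $\mathcal E$ shows that its Dirichlet integral vanishes. Since $\mathcal E$ is connected, $R'$ is constant. Absorbing this constant in $\alpha$ gives

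$$
R=e^{\alpha(X)-\beta(Y)}\quad\text{on }\mathcal E.\tag{A5}
$$

**5. Counting the modes.** For a zero mode, (A3) holds in the open bidisk. Evaluating it on $Y_0(X)$ and on $X_0(Y)$ continues $F$ and $G$ across the unit circle. By (A5), the functions $F_1=Fe^{-\alpha}$ and $G_1=Ge^{-\beta}$ agree on $\mathcal E$. Hence

$$
\max_{|X|\le1}|F_1|\le\max_{|Y|\le q}|G_1|\le\max_{|Y|\le1}|G_1|\le\max_{|X|\le q}|F_1| .
$$

By the maximum principle both are constant, so $(F,G)=c\,(e^\alpha,e^\beta)$. The kernel has dimension at most one.

If $a_1<0$, then $F$ vanishes at the interior point $X=e^A$, and so $c=0$. The same argument applies to $G$ if $a_2<0$.

If $a_1,a_2>0$, the functions $f=e^\alpha/(1-e^{-A}X)$ and $g=e^\beta/(1-e^{-B}Y)$ are holomorphic on the closed disk. The vector $gU-fV$ vanishes on $\mathcal E$ and on its continuation across the boundary circles. Since $P$ has no repeated factor there, $(gU-fV)/P$ is holomorphic near the closed bidisk. Equation (A2) then defines the nonzero, exponentially decaying mode (16).

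The statement about $H$ follows from $\ker H=\ker W_{\mathbf a}\oplus\ker W_{-\mathbf a}$ and $a_1a_2=-t_\perp^2\sin\phi/8t^2$.

**6. Elementary solution.** Put $z_2=e^{-A}$, $w_1=e^{-B}$, $\zeta=z_1z_2$ and $\omega=w_1w_2$. Then

$$
1+\zeta=e^{-A}(m+\cosh A-\cosh B),\qquad1+\omega=e^{-B}(m-\cosh A+\cosh B).
$$

So (17) is equivalent to $(1+\zeta)(1+\omega)=2$. Since $|\zeta|,|\omega|<1$, both are positive.

On $z^xw^y$ times a spinor, the bulk operator acts as $\mathsf W(z,w)=W(1/z,1/w)$. Equation (15) gives $\mathsf W(z_1,w_1)e_1=\mathsf W(z_2,w_2)e_2=0$. Let

$$
\Lambda=w_1-w_2=z_2-z_1=\cosh A+\cosh B-m>0 .
$$

Subtracting these two null relations from $\mathsf W(z_1,w_2)e_1$ and $\mathsf W(z_1,w_2)e_2$, respectively, gives

$$
\mathsf W(z_1,w_2)e_1=-\frac{\Lambda}{2\omega}\begin{pmatrix}1+\omega\\1-\omega\end{pmatrix},\qquad\mathsf W(z_1,w_2)e_2=\frac\Lambda\zeta\begin{pmatrix}1\\\zeta\end{pmatrix}.
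$$

With $\zeta=(1-\omega)/(1+\omega)$, it follows that $\mathsf W(z_1,w_2)[(1-\zeta)e_1+\zeta e_2]=0$. Each of the three exponentials in (18) therefore solves the bulk equation.

The hard walls delete terms proportional to $(1+\gamma_1)\psi(0,y)$ and $(1+\gamma_2)\psi(x,0)$. Both vanish for (18), because $\psi(0,y)\propto e_1$ and $\psi(x,0)\propto e_2$. ∎

## Appendix B: General corners and finite samples

We use the limit-operator criterion [17]. A finite-range operator on $\ell^2(\mathbb Z^2,\mathbb C^N)$ with bounded coefficients is Fredholm if and only if all its limit operators are invertible. These are the entrywise limits of its translates along sequences tending to infinity.

Extend an operator on a corner by a nonzero constant outside it. The limit operators are then that constant, the bulk operator, and translates of the two half-plane operators. By Theorem 1, $H$ is Fredholm on the corner. This gives the finite multiplicity and the isolation of the zero modes.

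It also gives $\|Hu\|\ge c\|u\|$ for all $u$ supported outside some finite set. Apply this to a zero mode multiplied by $e^{\epsilon\min(|\mathbf r|,\ell)}$ and cut off near the vertex. The commutator with the weight has relative size $O(\epsilon)$ and can be absorbed. Letting $\ell\to\infty$ proves exponential localization.

**Index at zero detuning.** Let $\theta(\mathbf r)$ be a continuous real function of the direction of $\mathbf r$, equal to $\theta_j=\operatorname{sgn}(\mathbf b\cdot\mathbf n_j)$ in the direction of edge $j$. Consider

$$
h-i(1-\eta)\,\mathbf b\cdot\boldsymbol\gamma+i\eta\,\theta(\mathbf r),\qquad0\le\eta\le1 .
$$

In every limit operator $\theta$ is constant. The bulk limits are invertible by (7). The edge limits are invertible by Theorem 1, since $(1-\eta)\,\mathbf b\cdot\mathbf n_j+\eta\theta_j\neq0$. Therefore

$$
\operatorname{ind}W_{\mathbf a}=\operatorname{ind}(h+i\theta).
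$$

By linear interpolation, the right side depends on $\theta$ only through $\theta_1$ and $\theta_2$. If $\theta_1=\theta_2$, choose $\theta$ constant. Then $h\pm i$ is invertible and the index is zero.

Let $J(\Omega)$ be the index for $(\theta_1,\theta_2)=(1,-1)$. Taking the adjoint shows that the opposite signs give $-J(\Omega)$. Define $J$ also for a half-plane, regarded as a corner of angle $\pi$.

Let $\Omega_1,\Omega_2$ be the half-planes that form $\Omega$. Choose $\theta=1$ outside a narrow cone around the outgoing edge. Extend the operators on $\Omega$ and on $\Omega_2$ by $i$, and interpolate linearly between them. Far out in a slightly wider cone, the two operators coincide. In all other directions, the limit operators have the form (self-adjoint)$\,+\,i$ and are invertible. Hence $J(\Omega)=J(\Omega_2)$.

Similarly, choose $\theta=-1$ outside a narrow cone around the incoming edge, and extend by $-i$. This gives $J(\Omega)=J(\Omega_1)$.

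Thus $J$ is the same for all principal half-planes and all corners. By continuity it is constant for $0<m<2$ and $v>0$. On the quadrant, $\mathbf n_1=\hat{\mathbf x}$ and $\mathbf n_2=\hat{\mathbf y}$, so $(\theta_1,\theta_2)=(1,-1)$ means $a_1,a_2>0$. Theorem 3 gives $J=1$, which proves (14).

**Nonzero detuning.** With respect to the real structure $\mathcal C$, the operator $iH$ is real and skew-adjoint. The kernel dimension modulo two is constant along continuous paths of real skew-adjoint Fredholm operators [18]. First scale $\mathbf b$ until it is small, and then send $b_z$ to zero. This path stays in the SOTP and preserves both signs of $\mathbf b\cdot\mathbf n_j$. The parity is therefore that of (14), which proves (13). ∎

**Finite polygons.** Let $N$ be the total number of zero modes of the infinite corners attached to the vertices. Let $E_0>0$ be the smallest distance from zero to the nonzero spectrum of the corner, half-plane and bulk operators.

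Choose a finite partition of unity $\sum_j\chi_j^2=1$ with gradients $O(1/L)$, such that the polygon agrees with one of these local models near each support. The commutators $[H,\chi_j]$ are $O(1/L)$. If each $\chi_j\psi$ is orthogonal to the kernel of its local model, then

$$
\|H\psi\|\ge[E_0-O(1/L)]\,\|\psi\| .
$$

These are $N$ linear conditions, so for large $L$ at most $N$ levels lie in $(-E_0/2,E_0/2)$. The truncated corner modes span an $N$-dimensional space on which $\|H\psi\|\le O(e^{-cL})\|\psi\|$. Hence there are exactly $N$ such levels, and all are exponentially small.

## Appendix C: The $(1,2)$ edge

Take $v=1$, $m=\sqrt2$ and $\delta_2=0$, and put $\nu=\sqrt2-1$. At zero edge momentum, $\psi$ depends only on $j=x+2y\ge1$.

First let $\mathbf a=0$. With $(X,Y)=(\xi,\xi^2)$, the analog of (A1) is

$$
W\Psi=c_1e_1+(c_2+c_3/\xi)\,e_2,
$$

with constants $c_i$. At $\xi=\pm\sqrt\nu$, the row vector $(1,\xi)$ annihilates $W$. This forces $c_2=c_3=\nu(c_1+c_2)$, so the kernel of $W_0$ has dimension at most one.

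The bulk equation is solved by $\nu^j(-1,\sqrt2)^T$. It is also solved by $(u_{j+1},-u_j)^T$ whenever $u_{j+2}=\nu u_j$. Adding these solutions with $u_0=\sqrt2$ and $u_1=1$ gives

$$
\psi_{2n}=(\nu^n-\nu^{2n})\begin{pmatrix}1\\-\sqrt2\end{pmatrix},\qquad\psi_{2n+1}=\begin{pmatrix}\sqrt2\,\nu^{n+1}-\nu^{2n+1}\\\sqrt2\,\nu^{2n+1}-\nu^n\end{pmatrix}.
$$

This satisfies the hard-wall conditions $\psi_0=0$ and $(1+\gamma_2)\psi_{-1}=0$, so it spans the kernel. Summing the geometric series yields

$$
\langle\psi,\gamma_1\psi\rangle=-\frac{3+\sqrt2}{14},\qquad\langle\psi,\gamma_2\psi\rangle=-\frac{8\sqrt2-4}{14}.
$$

The cokernel of $W_0$ is spanned by $\gamma_1\gamma_2\psi$. For small $\mathbf a$, the real operator $W_{\mathbf a}$ is singular exactly when its real scalar Schur complement vanishes. Up to normalization, this complement is

$$
\langle\gamma_1\gamma_2\psi,\boldsymbol\gamma\cdot\mathbf a\,\psi\rangle+O(|\mathbf a|^2)=\frac{3+\sqrt2}{14}\big[b_x+4(\sqrt2-1)b_y\big]+O(|\mathbf b|^2).
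$$

This proves (12). By the intermediate value theorem, the edge gap closes at some flux for every sufficiently small $t_\perp\neq0$, and the corresponding direction of $\mathbf b$ tends to a zero of (12). In that direction $\mathbf b\cdot\mathbf n\neq0$.
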